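\documentclass[leqno]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Fl}{\overline{\mathbb F}_\ell}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Qm}{\overline{\mathbb Q}_{\ell'}}
\newcommand{\cO}{\mathcal O}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sEnd}{\mathscr End}
\newcommand{\sHom}{\mathscr Hom}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Rigidity of Lisse Sheaves with Finite Coefficients}
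\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth connected projective curve of genus $g$ over an algebraically closed field of characteristic $p>0$, and let $\ell\ne p$ be an odd prime. We show that an irreducible lisse $\Fl$-sheaf $\sF$ on an open subset of $X$ with $\dim H^1(X,j_\ast\sEnd(\sF))>2g$ shares its determinant and its local monodromy, up to degeneration of Jordan blocks, with infinitely many semisimple $\Fl$-sheaves. There is no restriction on $p$, on the rank or on the wild ramification. In particular, Katz's conjecture that physical rigidity implies cohomological rigidity holds for $\Fl$-sheaves with semisimple local monodromy.

\noindent {\bf Mathematics Subject Classification:} 14H30, 14D15, 11F80.
\end{abstract}

\section*{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, $X$ is a smooth connected projective curve of genus $g$ over $k$, $S$ is a finite set of closed points of $X$, and $\ell\neq p$ is a prime. Write $j:X-S\hookrightarrow X$ for the inclusion, $\eta_s$ for the generic point of the strict henselization at $s\in S$, and $I_s=\mathrm{Gal}(\bar\eta_s/\eta_s)$. The {\it local monodromy} of a lisse sheaf $\sF$ on $X-S$ is the family of representations $\sF|_{\eta_s}$ of the groups $I_s$. Put
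$$h(\sF)=\dim H^1(X,j_\ast\sEnd(\sF)).$$
When $X=\mathbb P^1$, one says that $\sF$ is {\it physically rigid} if its local monodromy determines it up to isomorphism, and {\it cohomologically rigid} if $h(\sF)=0$. For irreducible sheaves the second property implies the first (\cite[5.0.2]{K}). The converse is known as Katz's conjecture.

Its analogue for connections is a theorem of Bloch and Esnault (\cite[Theorem 4.10]{BE}). In \cite{F1}, Fu took up the question for coefficients in $\Ql$ and in $\Fl$. He proved in both cases that the deformations of an irreducible $\sF$ with undeformed local monodromy form a formal disc of dimension $h(\sF)$. In \cite{F2} he settled the conjecture for $\Ql$-sheaves, by passing from formal to rigid analytic families. In genus $g$, his theorem says that an irreducible $\Ql$-sheaf with $h(\sF)>2g$ shares its determinant and local monodromy with infinitely many others.

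For $\Fl$-sheaves this method cannot work, because a formal disc over $\Fl$ has a single point. The problem is also of a different kind. An $\Fl$-sheaf is a finite Galois cover together with a representation of its group. So one has to construct new covers of a given curve, with given branch points and given local extensions, and with groups whose order is in general divisible by $p$. Over the complex numbers, Riemann's existence theorem turns the points of a representation variety into such covers. In characteristic $p$ it is not known which of them exist, even in the tame case (see the survey \cite{PS}). In this paper we construct them by deforming at a second prime.

Let $V$ and $V'$ be $\Fl$-representations of $I_s$ of dimension $r$, and let $H$ be a finite quotient of $I_s$ through which both factor. We call $V'$ a {\it degeneration} of $V$ if it lies in the Zariski closure of the conjugacy class of $V$ in the variety $\Hom(H,\GL_r)$. This means that $V'$ has the same semisimplification as $V$ and that its Jordan blocks are smaller in the dominance order. A semisimple $V$ has no degeneration other than itself. Our main result is the following.

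\begin{theorem}\label{main}
Suppose $\ell$ is odd. Let $\sF$ be an irreducible lisse $\Fl$-sheaf on $X-S$ with $h(\sF)>2g$. Then there are infinitely many pairwise non-isomorphic semisimple lisse $\Fl$-sheaves $\sG$ on $X-S$ such that $\det\sG\cong\det\sF$ and $\sG|_{\eta_s}$ is a degeneration of $\sF|_{\eta_s}$ for every $s\in S$.
\end{theorem}

\begin{corollary}\label{katz}
Suppose $\ell$ is odd. Let $\sF$ be an irreducible lisse $\Fl$-sheaf on $\mathbb P^1-S$ with semisimple local monodromy. (This holds if the local monodromy groups have order prime to $\ell$.) The following conditions are equivalent.

(a) $\sF$ is physically rigid.

(b) Up to isomorphism, only finitely many lisse $\Fl$-sheaves have the same local monodromy as $\sF$.

(c) $\sF$ is cohomologically rigid.
\end{corollary}

We deduce Theorem \ref{main} from a statement about $\Ql$-sheaves. For $k=\Fp$, call a lisse $\Ql$-sheaf {\it arithmetic} if it is irreducible, its determinant and its local monodromy have finite image, and its isomorphism class is fixed by a power of Frobenius. The {\it reduction} of a $\Ql$-sheaf is the semisimplification of the reduction of any stable lattice. The sheaves constructed in \cite{F2} all have the same reduction. Ours have different reductions.

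\begin{theorem}\label{arith}
Let $k=\Fp$, let $\ell\ne p$ be any prime, and let $\sE$ be an arithmetic $\Ql$-sheaf on $X-S$ with $h(\sE)>2g$. Then there are infinitely many arithmetic $\Ql$-sheaves, with the same determinant and the same local monodromy as $\sE$, whose reductions are pairwise non-isomorphic.
\end{theorem}

Here is a sample consequence for covers. Note that the branch points are arbitrary, and that for $\ell\equiv\pm1\bmod p$ all the groups in question have order divisible by $p$.

\begin{corollary}\label{covers}
Let $p\geq5$ and $m\geq4$, let $s_1,\ldots,s_m$ be distinct points of $\mathbb P^1(\Fp)$, and let $e_1,\ldots,e_m\geq3$ be odd integers prime to $p\ell$. For infinitely many powers $Q$ of $\ell$, there is a connected Galois cover of $\mathbb P^1_{\Fp}$ with group $\mathrm{PSL}_2(\mathbb F_Q)$ which has ramification index $e_i$ over $s_i$ and is unramified elsewhere.
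\end{corollary}

The proof of Theorem \ref{main} runs as follows. We lift $\sF$ to an arithmetic sheaf and pass to its companion at a large prime $\ell'$. There the deformation space with undeformed local monodromy has positive dimension, and it contains periodic points of Frobenius whose periods are arbitrarily large powers of $\ell'$. We bring these points back to the prime $\ell$. Among sheaves with a given reduction modulo $\ell$, the periods which are prime to $\ell$ are bounded. So infinitely many reductions must occur.

Several ingredients are borrowed. Proposition \ref{ring} adapts the main theorem of \cite{F1} to mixed characteristic. Periodic points are produced by the method of de Jong (\cite[\S3]{dJ}), which Esnault and Kerz (\cite[Theorem A]{EK}) used to prove their density in one deformation space without local conditions. Changing the prime by means of companions is familiar from \cite{EG} and \cite{dJE}. For many types of ramification periodic points have been counted (see \cite{D3}, \cite{Y}, \cite{AY}), but we use no counting formula. What we add is the comparison of periods at two primes, which leads from one deformation space to infinitely many others.

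Two cases of Katz's conjecture for $\Fl$-sheaves are not settled here. The first is $\ell=2$, which our proof would cover if Theorem \ref{dejong} were available for that prime. The second is that of non-semisimple local monodromy, where we cannot in general prevent the Jordan blocks from degenerating. Proposition \ref{generic} treats the first such case, and gives a condition under which the sheaves $\sG$ are irreducible.

The deformation theory is in \S1 and the action of Frobenius in \S2. We prove the two theorems in \S3 and the corollaries in \S4.

\section{Deformations in mixed characteristic}

Adding to $S$ a point with trivial local monodromy changes none of our statements, so we assume that $S$ is nonempty. Put $U=X-S$ and $\pi=\pi_1(U,\bar\eta)$, and fix homomorphisms $I_s\to\pi$. We identify lisse sheaves on $U$ with representations of $\pi$. All representations are continuous, and those over $\Fl$ or $\Ql$ are defined over a finite extension of $\mathbb F_\ell$ or $\mathbb Q_\ell$. We denote by $\cO$ the ring of integers of a finite extension of $\mathbb Q_\ell$, by $\varpi$ a uniformizer, and by $\kappa$ the residue field.

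For a lisse sheaf $\mathscr H$ on $U$ over $\Fl$ or $\Ql$, the Grothendieck--Ogg--Shafarevich formula (\cite{R}) gives
\begin{equation}\label{gos}
\chi(X,j_\ast\mathscr H)=(2-2g-|S|)\,\mathrm{rank}\,\mathscr H+\sum_{s\in S}\Big(\dim\mathscr H_{\bar\eta}^{I_s}-\mathrm{sw}_s(\mathscr H)\Big).
\end{equation}
The groups $H^0(X,j_\ast\mathscr H)$ and $H^2(X,j_\ast\mathscr H)$ are the invariants and the coinvariants of $\pi$ on $\mathscr H_{\bar\eta}$. Hence
\begin{equation}\label{hom}
\chi(X,j_\ast\sHom(\sF,\sG))\leq\dim\Hom(\sF,\sG)+\dim\Hom(\sG,\sF),
\end{equation}
and $h(\sF)=2-\chi(X,j_\ast\sEnd(\sF))$ when $\sF$ is irreducible. In that case $h(\sF)$ depends only on the local monodromy.

We recall the structure of the representations of $I=I_s$ (compare \cite[2.4.4]{CHT}). Let $P$ be the kernel of the map from $I$ to its maximal pro-$\ell$ quotient $\mathbb Z_\ell$. The order of $P$ is prime to $\ell$, so its irreducible representations over $\Ql$ and over $\Fl$ correspond under reduction. Choose one irreducible $\Ql$-representation $\theta$ of $P$ in each $I$-orbit. Let $I_\theta$ be its stabilizer, and let $\tau_\theta$ be a topological generator of $I_\theta/P\cong\mathbb Z_\ell$. Since this quotient is procyclic, $\theta$ extends to a representation of $I_\theta$ with finite image. Fix such an extension and a stable lattice in it, again denoted by $\theta$. Only finitely many $\theta$ occur at a time, and we take $\cO$ so large that they are defined over $\cO$.

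Let $A$ be an $\cO$-algebra, and let $V$ be an $A$-module on which $I$ acts through a finite quotient. The decomposition of $V$ into isotypic components for $P$ gives
\begin{equation}\label{clifford}
V=\bigoplus_\theta\mathrm{Ind}_{I_\theta}^I(\theta\otimes_{\cO}V_\theta),\qquad V_\theta=\Hom_P(\theta,V).
\end{equation}
In this way such modules $V$ are equivalent to families of $A$-modules $V_\theta$ with an automorphism $\tau_\theta$ of $\ell$-power order. The equivalence commutes with extension of scalars. In particular, an $\Fl$-representation of $I$ is determined by the Jordan types of the unipotent operators $\tau_\theta$.

\begin{lemma}\label{degen}
Let $V$ and $V'$ be $\Fl$-representations of $I$.

(i) Suppose that for all $\theta$ we have $\dim V'_\theta=\dim V_\theta$, and that for all $i\geq1$ the rank of $(\tau_\theta-1)^i$ on $V'_\theta$ is at most its rank on $V_\theta$. Then $V'$ is a degeneration of $V$.

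(ii) The graded module of an $I$-stable filtration of a degeneration of $V$ is a degeneration of $V$.

(iii) Let $V'$ be a degeneration of $V$. Then $V'$ factors through the image of $I$ in $\GL(V)$, and it has the same semisimplification as $V$. If $V'\not\cong V$, then $V$ is not semisimple and $\dim\End_I(V')>\dim\End_I(V)$.

(iv) Up to isomorphism, $V$ has only finitely many degenerations.
\end{lemma}

\begin{proof}
(i) The rank conditions say that the matrix of $\tau_\theta$ on $V'_\theta$ lies in the closure of the conjugacy class of its matrix on $V_\theta$. The representation (\ref{clifford}) depends algebraically on these matrices, and conjugate matrices give isomorphic representations.

(ii) A graded module is a limit of conjugates of the filtered module under a one-parameter subgroup.

(iii) Being trivial on a given element, and having given characteristic polynomials, are closed conditions. With the Brauer--Nesbitt theorem this gives the first sentence. If $V'\not\cong V$, then the orbit of $V'$ has smaller dimension than that of $V$, which gives the inequality. If moreover $V$ were semisimple, it would be a degeneration of $V'$ by (ii), contradicting this inequality.

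(iv) The semisimplification determines the dimensions of the spaces $V_\theta$, and there are finitely many Jordan types in each dimension.
\end{proof}

Call a representation $\rho_s:I_s\to\GL_r(\cO)$ {\it admissible} if it has finite image and the map
$$\End_{\cO[I_s]}(\cO^r)\otimes_{\cO}A\to\End_{A[I_s]}(A^r)$$
is bijective for every $\cO$-algebra $A$. If the image has order prime to $\ell$, then $\rho_s$ is admissible, as one sees by averaging.

\begin{lemma}\label{local}
Let $V$ be an $\Fl$-representation of $I_s$ of dimension $r$. For $\cO$ large enough, $V$ has an admissible lifting $\rho_s:I_s\to\GL_r(\cO)$ with the following properties.

(a) $\det\rho_s$ is the Teichm\"uller lifting of $\det V$.

(b) Every $I_s$-stable lattice in $\rho_s\otimes\Ql$ gives, modulo the maximal ideal, a degeneration of $V$.
\end{lemma}

\begin{proof}
Choose distinct roots of unity $\zeta_1,\ldots,\zeta_r\in\cO$ of $\ell$-power order, and put $f_a(x)=(x-\zeta_1)\cdots(x-\zeta_a)$ for $a\leq r$. If $\tau_\theta$ has Jordan blocks of sizes $a_1,a_2,\ldots$ on $V_\theta$, let
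$$\widetilde V_\theta=\bigoplus_\nu\cO[x]/(f_{a_\nu}),$$
with $\tau_\theta$ acting as $x$. This operator has $\ell$-power order, and $f_a\equiv(x-1)^a\bmod\varpi$. So (\ref{clifford}) defines a lifting $\rho_s$ of $V$ with finite image.

For any $\cO$-algebra $A$, the module $\Hom_{A[x]}(A[x]/(f_a),A[x]/(f_b))$ is the annihilator of $f_a$ in $A[x]/(f_b)$. It is the whole ring if $a\geq b$. If $a\leq b$, it is the ideal generated by $f_b/f_a$, because monic polynomials are not zero divisors. In both cases it is free of rank $\min(a,b)$, with a basis defined over $\cO$. Hence $\rho_s$ is admissible.

Let $\Lambda$ be a lattice as in (b). Then $\Lambda_\theta$ is a lattice in $\widetilde V_\theta\otimes\Ql$. For $i\leq r$, the operator $f_i(\tau_\theta)$ on $\Lambda_\theta$ has rank $\sum_\nu\max(a_\nu-i,0)$, which is the rank of $(\tau_\theta-1)^i$ on $V_\theta$. This operator reduces to $(\tau_\theta-1)^i$, and the rank cannot increase under reduction. So (b) follows from Lemma \ref{degen} (i).

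Finally, $\det\rho_s$ differs from the Teichm\"uller lifting of $\det V$ by a character of $\ell$-power order. Such characters of $I_s$ form a divisible group. Twisting $\rho_s$ by a suitable one, we obtain (a) without affecting the other properties.
\end{proof}

By a {\it deformation datum} over $\cO$ we mean an absolutely irreducible representation $\rho_0:\pi\to\GL_r(\kappa)$, admissible liftings $\rho_s:I_s\to\GL_r(\cO)$ of the restrictions $\rho_0|_{I_s}$, and a character $\delta:\pi\to\cO^\ast$ of finite order which lifts $\det\rho_0$ and satisfies $\delta|_{I_s}=\det\rho_s$ for all $s$.

Let $A$ be an Artinian local $\cO$-algebra with residue field $\kappa$. Let $D(A)$ be the set of liftings $\rho:\pi\to\GL_r(A)$ of $\rho_0$ such that $\rho|_{I_s}\cong\rho_s\otimes A$ for all $s\in S$, taken up to conjugation by matrices congruent to $1$ modulo $\mathfrak m_A$. Let $D^\delta(A)$ be the subset defined by $\det\rho=\delta$.

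\begin{proposition}\label{ring}
Fix a deformation datum, and put $h=h(\rho_0)$.

(i) The functor $D$ is pro-represented by $\cO[[t_1,\ldots,t_h]]$. If $\ell\nmid r$, then $D^\delta$ is pro-represented by $\cO[[t_1,\ldots,t_{h-2g}]]$.

(ii) Each of these rings is topologically generated over $\cO$ by the traces of the universal representation.

(iii) Let $\sigma$ be the $\Ql$-representation given by a point of one of these rings with values in the integers of a finite extension. Then $\sigma$ is irreducible, $\sigma|_{I_s}\cong\rho_s\otimes\Ql$ for all $s$, and $h(\sigma)=h$.
\end{proposition}

\begin{proof}
We follow \cite{F1}, with admissibility in place of \cite[Lemma 1.1]{F1}. Admissibility implies that for a surjection $A'\to A$, every automorphism of $\rho_s\otimes A$ lifts to an automorphism of $\rho_s\otimes A'$.

Let $D_0\supset D$ be the functor of all deformations of $\rho_0$. Since $H^1(\pi,\Ad\rho_0)$ is finite, $D_0$ is pro-represented by a complete noetherian local ring, which is topologically generated by traces (\cite{M}, \cite{Ca}). Consider maps $A'\to A\leftarrow A''$, the second being surjective, and a lifting $\rho$ over $A'\times_AA''$ whose two projections lie in $D$. Choose matrices over $A'$ and $A''$ which conjugate $\rho_s$ to the two projections of $\rho|_{I_s}$. Their images over $A$ differ by an automorphism of $\rho_s\otimes A$. We lift this automorphism to $A''$ and correct the second matrix by it. The two matrices then glue, so $\rho$ lies in $D$. Thus
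$$D(A'\times_AA'')=D(A')\times_{D(A)}D(A'').$$
By \cite[Theorem 2.11]{S}, $D$ is pro-representable. Its ring is a quotient of that of $D_0$, since the map on tangent spaces is injective. The condition $\det\rho=\delta$ defines a further quotient. This proves (ii).

There is an exact sequence (\cite[Lemmas 1.6 and 1.8]{F1})
$$0\to H^1(X,j_\ast\Ad\rho_0)\to H^1(\pi,\Ad\rho_0)\to\bigoplus_{s\in S}H^1(I_s,\Ad\rho_0)\stackrel\partial\to H^2(X,j_\ast\Ad\rho_0).$$
By the lifting property of automorphisms, a deformation over $\kappa[\epsilon]$ lies in $D$ if and only if its class vanishes on every $I_s$. So the tangent space of $D$ has dimension $h$.

Next we show that $D$ is smooth. Let $A'\to A$ be a surjection whose kernel $\mathfrak a$ is killed by $\mathfrak m_{A'}$, and let $\rho\in D(A)$. Since $U$ is affine, $H^2(\pi,\Ad\rho_0)=0$ (\cite[Lemma 2.1]{F1}), so $\rho$ has a lifting $\rho'$ over $A'$. Each $\rho|_{I_s}$ also has a lifting conjugate to $\rho_s\otimes A'$. Comparing $\rho'|_{I_s}$ with it gives a class $c_s\in H^1(I_s,\Ad\rho_0)\otimes\mathfrak a$. If $\partial((c_s))=0$, we can modify $\rho'$ by a cocycle of $\pi$ so that all $c_s$ vanish, and then $\rho'\in D(A')$.

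The coinvariants of $\Ad\rho_0$ have dimension one, so the trace induces an isomorphism $H^2(X,j_\ast\Ad\rho_0)\cong H^2(X,\kappa)$. It therefore suffices to show that $(\Tr\,c_s)_s$ comes from $H^1(\pi,\kappa)\otimes\mathfrak a$. The character $\psi=\delta^{-1}\det\rho$ has values in $1+\mathfrak m_A$ and is trivial on all $I_s$. So it factors through the maximal abelian pro-$\ell$ quotient $\mathbb Z_\ell^{2g}$ of $\pi_1(X)$, and it lifts to a character $\psi':\mathbb Z_\ell^{2g}\to1+\mathfrak m_{A'}$. Then $(\delta\psi')^{-1}\det\rho'$ is a homomorphism $\pi\to1+\mathfrak a$ whose restriction to $I_s$ is $\Tr\,c_s$. This proves smoothness, and hence (i) for $D$.

If $\ell\nmid r$, then $\rho\mapsto(\rho\otimes\psi^{-1/r},\psi)$ is a functorial bijection
$$D(A)\to D^\delta(A)\times\Hom(\mathbb Z_\ell^{2g},1+\mathfrak m_A).$$
So $D^\delta$ is smooth, with tangent space of dimension $h-2g$.

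In (iii), $\sigma$ is irreducible because $\rho_0$ is absolutely irreducible. By compactness, the universal representation restricted to $I_s$ is conjugate to $\rho_s$, which gives the local monodromy. By admissibility, $\End(\sigma)$ and $\End(\rho_0)$ have spaces of $I_s$-invariants of the same dimension. They have the same Swan conductors, since wild inertia is a pro-$p$ group. So $h(\sigma)=h$ by (\ref{gos}).
\end{proof}

\section{The action of Frobenius}

In this section $k=\Fp$. Choose a model of $X$ over a finite field $\mathbb F_q$ such that the points of $S$ are rational, and let $U_0$ be the resulting model of $U$. Choose a lifting $\varphi\in\pi_1(U_0)$ of Frobenius. For $n\geq1$, the group $\pi^{(n)}=\pi_1(U_0\otimes\mathbb F_{q^n})$ is the semidirect product of $\pi$ and the copy of $\widehat{\mathbb Z}$ generated by $\varphi^n$. For a representation $\sigma$ of $\pi$, put $\sigma^\varphi(\gamma)=\sigma(\varphi\gamma\varphi^{-1})$. The {\it period} of $\sigma$ is the least $n\geq1$, if there is one, such that $\sigma^{\varphi^n}\cong\sigma$.

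Any homomorphism from $\pi$ to a finite group is fixed by a power of $\varphi$. Indeed, its kernel contains $N\cap\pi$ for some open normal subgroup $N$ of $\pi_1(U_0)$, and $[N,\pi]\subset N\cap\pi$. The same holds for $I_s$ and a lifting $\varphi_s$ of Frobenius in the decomposition group at $s$.

We use the following two results. The first is \cite[Conjecture 2.3]{dJ}, proved for odd $\ell$ by Gaitsgory (\cite{G}).

\begin{theorem}\label{dejong}
Let $\kappa$ be a finite field of odd characteristic $\ell\neq p$. For any representation $\rho:\pi^{(n)}\to\GL_r(\kappa[[t]])$, the group $\rho(\pi)$ is finite.
\end{theorem}

\begin{theorem}\label{lafforgue}
Let $\sigma$ be an irreducible $\Ql$-representation of $\pi^{(n)}$ with determinant of finite order.

(i) $\sigma$ is pure of weight $0$.

(ii) For every prime $\ell'\ne p$ and every field isomorphism $\iota:\Ql\to\Qm$, there is an irreducible $\Qm$-representation ${}^\iota\sigma$ of $\pi^{(n)}$, unique up to isomorphism, whose characteristic polynomials of Frobenius are the images under $\iota$ of those of $\sigma$.

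(iii) If $\sigma(I_s)$ is finite, then ${}^\iota\sigma|_{I_s}\cong\iota\circ\sigma|_{I_s}$.

(iv) If all the ${}^\iota\sigma|_\pi$ are irreducible, then for all but finitely many $\ell'$ their reductions are irreducible.
\end{theorem}

Parts (i) and (ii) are \cite[Th\'eor\`eme VII.6]{L}. Part (iii) follows from \cite[Corollaire VII.5]{L}, or from \cite[Th\'eor\`eme 9.8]{D1} together with \cite[1.8.4]{D2}. Part (iv) is proved in \cite[\S6.3]{BGP}, which applies because the ${}^\iota\sigma$ can be defined over the completions of one number field (\cite{Ch}). See also \cite[Appendix E]{Dr}.

\begin{lemma}\label{companion}
Each isomorphism $\iota:\Ql\to\Qm$ induces a bijection $\sigma\mapsto{}^\iota\sigma$ from the isomorphism classes of arithmetic $\Ql$-representations of $\pi$ to those of arithmetic $\Qm$-representations. It transforms determinants and local monodromy by $\iota$, and it preserves the period and the number $h$. For a given $\sigma$, the reduction of ${}^\iota\sigma$ is irreducible for all but finitely many $\ell'$.
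\end{lemma}

\begin{proof}
Let $\sigma$ be arithmetic, and let $n$ be a multiple of its period. Write $\sigma^{\varphi^n}=M\sigma M^{-1}$ with $\det M=1$. Conjugation by $M$ preserves the lattice spanned by $\sigma(\pi)$ in the matrix algebra, so $M$ lies in a compact group. Thus $\varphi^n\mapsto M$ extends $\sigma$ to a representation $\tilde\sigma$ of $\pi^{(n)}$ with determinant of finite order. By Schur's lemma, two such extensions differ by a character of $\pi^{(n)}/\pi$ of finite order, so they agree on some $\pi^{(nm)}$.

By Chebotarev's theorem, the restriction of ${}^\iota\tilde\sigma$ to any $\pi^{(nm)}$ is the companion of the restriction of $\tilde\sigma$, so it is irreducible. It follows that ${}^\iota\sigma:={}^\iota\tilde\sigma|_\pi$ is irreducible. Indeed, it is semisimple because $\pi$ is normal. A power of $\varphi$ preserves each isotypic component, so there is only one, say $W\otimes W'$ with $\pi$ acting irreducibly on $W$ and trivially on $W'$. Then $\varphi^n$ acts by a tensor product of two operators. An eigenvector in $W'$ gives a subrepresentation of $\pi^{(n)}$, so $\dim W'=1$.

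The class of ${}^\iota\sigma$ does not depend on $n$ or on $\tilde\sigma$. Its determinant is $\iota\circ\det\sigma$ by Chebotarev's theorem, and its local monodromy is given by Theorem \ref{lafforgue} (iii). So it is arithmetic, and $h({}^\iota\sigma)=h(\sigma)$ by (\ref{gos}). The construction for $\iota^{-1}$ is the inverse map. Taking for $n$ the period of $\sigma$, we see that the period of ${}^\iota\sigma$ divides that of $\sigma$. By symmetry they are equal. The last assertion is Theorem \ref{lafforgue} (iv).
\end{proof}

Now fix a deformation datum. Let $R=\cO[[t_1,\ldots,t_d]]$ be one of the rings of Proposition \ref{ring} (i), and let $\mathfrak m$ be its maximal ideal. After replacing $q$ by a power, we may assume that $\varphi$ fixes $\rho_0$ and $\delta$, and that $\varphi_s$ fixes $\rho_s$ for every $s$. Since the image of $\varphi_s$ lies in $\pi\varphi$, the map $\rho\mapsto\rho^\varphi$ is then an automorphism of $D$ and of $D^\delta$. It induces an $\cO$-algebra automorphism $\Phi$ of $R$. After replacing $q$ by a further power, we may assume that $\Phi$ is the identity on the finite ring $R/\mathfrak m^2$. When all these conditions hold, we say that $q$ is {\it adapted} to the datum. Put
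$$R_n=R/(\Phi^nt_1-t_1,\ldots,\Phi^nt_d-t_d).$$
This is the largest quotient of $R$ on which $\Phi^n$ induces the identity.

\begin{lemma}\label{periodic}
Suppose that $\ell$ is odd and that $q$ is adapted to the datum.

(i) $R_n$ is a nonzero free $\cO$-module of finite rank, and $R_n\otimes_{\cO}\Ql$ is reduced.

(ii) Every $\cO$-algebra homomorphism $R_n\to\Ql$ defines an arithmetic representation of $\pi$ whose period divides $n$.

(iii) If $d>0$, then arbitrarily large powers of $\ell$ occur as periods of these representations, as $n$ varies.
\end{lemma}

\begin{proof}
(i) Let $\rho:\pi\to\GL_r(R_n)$ be induced by the universal representation. Then $\rho^{\varphi^n}=M\rho M^{-1}$ for some $M\in\GL_r(R_n)$. As this group is profinite, $\varphi^n\mapsto M$ extends $\rho$ to $\pi^{(n)}$.

Suppose that $R_n/\varpi$ has positive dimension. Normalizing a one-dimensional integral quotient, we get a local homomorphism $x:R_n\to\kappa'[[t]]$, with $\kappa'$ finite, whose image is not contained in $\kappa'$. By Theorem \ref{dejong}, the group $(x\circ\rho)(\pi)$ is finite. The traces of its elements are therefore algebraic over $\mathbb F_\ell$, and so lie in $\kappa'$. This contradicts Proposition \ref{ring} (ii). Hence $R_n$ is finite over $\cO$. The $d$ elements $\Phi^nt_i-t_i$ lie in $\mathfrak m$, and together with $\varpi$ they form a system of parameters of the regular local ring $R$. So they form a regular sequence with $\varpi$, and $R_n$ is nonzero and flat over $\cO$.

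Suppose that $R_n\otimes\Ql$ is not reduced. Then there are a finite extension $E$ of $\cO[1/\ell]$ and a homomorphism $x:R_n\to E[\epsilon]$ whose image is not contained in $E$. Write $x\circ\rho=(1+\epsilon c)\sigma$, where $\sigma$ is an $E$-representation of $\pi^{(n)}$ and $c$ is a cocycle of $\pi^{(n)}$ with values in $\End(\sigma)$. The class of $c|_\pi$ in $H^1(U,\End(\sigma))$ is fixed by Frobenius. Now $\sigma$ is absolutely irreducible, and a twist of it has determinant of finite order (\cite[1.3.4]{D2}). So $\End(\sigma)$ is pure of weight $0$, and $H^1(U,\End(\sigma))$ has weights at least $1$ (\cite[3.3.5]{D2}). Hence $c|_\pi$ is a coboundary, and the traces of $x\circ\rho$ on $\pi$ lie in $E$. This again contradicts Proposition \ref{ring} (ii).

(ii) By Proposition \ref{ring} (iii), the representation is irreducible and has finite local monodromy. It extends to $\pi^{(n)}$. So its period divides $n$, and its determinant has finite order on $\pi$ by \cite[1.3.4]{D2}.

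(iii) The automorphism $\Phi$ acts trivially on every $\mathfrak m^i/\mathfrak m^{i+1}$. So its order on the finite ring $R/\mathfrak m^N$ is a power $n$ of $\ell$. For this $n$, the ring $R_n$ maps onto $R/(\varpi,\mathfrak m^N)$, which has dimension at least $N$ over $\kappa$ because $d>0$. Thus the ranks of the rings $R_{\ell^i}$ are unbounded. By (i), the rank of $R_n$ is its number of $\Ql$-points. So for infinitely many $i$, there is a point $x$ of $R_{\ell^i}$ which is not a point of $R_{\ell^{i-1}}$. If the period of the corresponding representation divided $\ell^{i-1}$, then $x$ and $x\circ\Phi^{\ell^{i-1}}$ would agree on traces, hence on $R$, and $x$ would be a point of $R_{\ell^{i-1}}$. So the period is $\ell^i$.
\end{proof}

The next lemma goes in the opposite direction. It needs neither irreducibility nor local conditions, and it holds for $\ell=2$.

\begin{lemma}\label{bounded}
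Let $\bar\rho$ be a semisimple $\Fl$-representation of $\pi$. There is an integer $a\geq1$ with the following property: if a semisimple $\Ql$-representation $\sigma$ of $\pi$ has reduction $\bar\rho$ and has a period prime to $\ell$, then this period divides $a$.
\end{lemma}

\begin{proof}
Let $N$ be the kernel of $\bar\rho$, let $L=N/N'$ be its maximal pro-$\ell$ quotient, and put $\Gamma=\pi/N'$. The group $N$ is the fundamental group of a curve over $k$, so $\Hom(N,\mathbb F_\ell)$ is finite and $L$ is topologically finitely generated. Its Frattini series $L=L_0\supset L_1\supset\cdots$ therefore consists of open characteristic subgroups with trivial intersection. Choose $a$ such that $\varphi^a$ fixes the homomorphism $\pi\to\Gamma/L_1$. Then $\varphi^a$ normalizes $N$, and it induces an automorphism $\alpha$ of $\Gamma$ which preserves each $L_i$.

We claim that $\alpha$ has $\ell$-power order on each finite group $\Gamma/L_i$. Let $\beta$ be a power of $\alpha$ whose order $m$ on this group is prime to $\ell$. It acts trivially on $L/L_1$, so it acts trivially on $L/L_i$ by Burnside's theorem on automorphisms of $\ell$-groups. For $\gamma\in\Gamma/L_i$ we have $\beta(\gamma)=\gamma c$ with $c\in L/L_i$. Then $\gamma=\beta^m(\gamma)=\gamma c^m$, so $c=1$. This proves the claim. It follows that $\alpha^{\ell^i}(\gamma)\to\gamma$ as $i\to\infty$, for every $\gamma\in\Gamma$.

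Let $\sigma$ be as in the statement, with period $n$. The group $N$ acts unipotently on a stable lattice modulo the maximal ideal. So $\sigma(N)$ is a pro-$\ell$ group, and $\sigma$ factors through $\Gamma$. Let $i$ tend to infinity through the integers with $\ell^i\equiv1\bmod n$. Then
$$\Tr\,\sigma(\alpha(\gamma))=\Tr\,\sigma(\alpha^{\ell^i}(\gamma))\to\Tr\,\sigma(\gamma).$$
So $\sigma^{\varphi^a}$ and $\sigma$ have the same character, and they are isomorphic.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{arith}]
Let $\sigma$ be the representation corresponding to $\sE$, and let $r$ be its rank. By Lemma \ref{companion}, we can choose a prime $\ell'$ and an isomorphism $\iota:\Ql\to\Qm$ such that the reduction of ${}^\iota\sigma$ is irreducible, and such that $\ell'$ divides neither $2p\ell r$ nor the order of any $\sigma(I_s)$.

Realize ${}^\iota\sigma$ as a representation $\rho:\pi\to\GL_r(\cO')$, where $\cO'$ is the ring of integers of a finite extension of $\mathbb Q_{\ell'}$. The restrictions $\rho|_{I_s}$ are admissible, because their images have order prime to $\ell'$. Together with the reduction of $\rho$ and with $\delta=\det\rho$, they form a deformation datum over $\cO'$. By Proposition \ref{ring}, the functor $D^\delta$ is pro-represented by a power series ring in
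$$d=h({}^\iota\sigma)-2g=h(\sigma)-2g>0$$
variables. Replace $q$ by a power which is adapted to this datum, and keep it fixed from now on.

Apply Lemma \ref{periodic} at the prime $\ell'$. We obtain arithmetic $\Qm$-representations, with the same determinant and local monodromy as ${}^\iota\sigma$, whose periods are unbounded powers of $\ell'$. Now apply Lemma \ref{companion} to $\iota^{-1}$. We obtain arithmetic $\Ql$-representations $\sigma_1,\sigma_2,\ldots$, with the same determinant and local monodromy as $\sigma$, whose periods form a strictly increasing sequence of powers of $\ell'$. These periods are prime to $\ell$. By Lemma \ref{bounded}, any given semisimple $\Fl$-representation is the reduction of only finitely many $\sigma_i$. So a subsequence has pairwise non-isomorphic reductions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $k=\Fp$. For $\cO$ large enough, $\sF$ is given by an absolutely irreducible representation $\rho_0:\pi\to\GL_r(\kappa)$, and each $\rho_0|_{I_s}$ has a lifting $\rho_s$ as in Lemma \ref{local}. With the Teichm\"uller lifting $\delta$ of $\det\rho_0$, these form a deformation datum. Choose $q$ adapted to it. By Lemma \ref{periodic} (i) and (ii), applied to the ring of $D$, there is an arithmetic representation $\sigma$ with reduction $\sF$. By Proposition \ref{ring} (iii), it satisfies
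$$\sigma|_{I_s}\cong\rho_s\otimes\Ql,\qquad h(\sigma)=h(\sF)>2g.$$
Theorem \ref{arith} gives infinitely many representations, with the same determinant and local monodromy as $\sigma$, whose reductions $\sG$ are pairwise non-isomorphic. Each $\sG$ is semisimple and has determinant $\det\sF$. Its restriction to $I_s$ is the graded module of a filtration on a stable lattice of $\rho_s\otimes\Ql$ taken modulo the maximal ideal. By Lemma \ref{local} (b) and Lemma \ref{degen} (ii), it is a degeneration of $\sF|_{\eta_s}$.

Now let $k$ be arbitrary. Let $H$ be the finite monodromy group of $\sF$, and let $Y\to X$ be the corresponding Galois cover of smooth connected projective curves. For each $s$, let $H_s$ be the image of $I_s$ in $H$. It is the stabilizer of a point $y_s\in Y$ over $s$. Lisse sheaves on $U$ whose local monodromy factors through the groups $H_s$ are the same as $H$-equivariant lisse sheaves on $Y$. Under this identification, the local monodromy at $s$ is the action of $H_s$ on the stalk at $y_s$.

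These data descend to a smooth finitely generated $\Fp$-subalgebra $B$ of $k$. Thus we have smooth projective curves $\mathcal X$ and $\mathcal Y$ over $B$ with geometrically connected fibers, disjoint sections $s$ of $\mathcal X$ with complement $\mathcal U$, an action of $H$ on $\mathcal Y$, and a finite $H$-invariant morphism $\mathcal Y\to\mathcal X$ which is an $H$-torsor over $\mathcal U$. We also have sections $y_s$ of $\mathcal Y$, fixed by $H_s$, whose stabilizer in every fiber is $H_s$. The torsor extends $\sF$ to $\mathcal U$. By constructibility of direct images with compact support, we may localize $B$ so that the Euler characteristic $\chi_c$ of $\sEnd(\sF)$ is the same on all geometric fibers of $\mathcal U$.

Let $b$ be a closed point of $\mathrm{Spec}\,B$. The restriction $\sF_b$ to $\mathcal U_b$ has monodromy group $H$ and local monodromy groups $H_s$. So it is irreducible, and $h(\sF_b)=h(\sF)$. By the first case, the theorem holds for $\sF_b$. By Lemma \ref{degen} (iii), the resulting sheaves $\sG_b$ may be viewed as $H$-equivariant lisse sheaves on $\mathcal Y_b$.

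Let $B'$ be the strict henselization of $B$ at $b$, embedded in $k$ over $B$. Restriction is an equivalence from lisse $\Fl$-sheaves on $\mathcal Y\otimes_BB'$ to those on $\mathcal Y_b$ (\cite[XII 5.9]{SGA4}). Composing its inverse with the restriction to $Y$, we get a tensor functor from $H$-equivariant lisse sheaves on $\mathcal Y_b$ to those on $Y$. It takes $\sF_b$ to $\sF$. It preserves the stalks at the $y_s$ with their $H_s$-actions, since $\mathrm{Spec}\,B'$ is simply connected. The specialization map $\pi_1(Y)\to\pi_1(\mathcal Y_b)$ is surjective (\cite[X \S2]{SGA1}), so the functor is fully faithful and induces bijections on subobjects. The images of the $\sG_b$ are therefore semisimple and pairwise non-isomorphic, and they have the required determinant and local monodromy.
\end{proof}

\section{Applications}

The following lemma is Katz's argument from \cite[5.0.2]{K}.

\begin{lemma}\label{unique}
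Let $\sF$ be an irreducible lisse $\Fl$-sheaf on $U$ with $\chi(X,j_\ast\sEnd(\sF))>0$. Then any lisse $\Fl$-sheaf $\sG$ with the same local monodromy is isomorphic to $\sF$.
\end{lemma}

\begin{proof}
By (\ref{gos}), we have $\chi(X,j_\ast\sHom(\sF,\sG))=\chi(X,j_\ast\sEnd(\sF))>0$. By (\ref{hom}), there is a nonzero map between $\sF$ and $\sG$ in one direction or the other. It is an isomorphism, because $\sF$ is irreducible and the ranks are equal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{katz}]
Clearly (a) implies (b). If $h(\sF)>0$, then Theorem \ref{main} gives infinitely many sheaves, and by Lemma \ref{degen} (iii) they have the same local monodromy as $\sF$. So (b) implies (c). If (c) holds, then $\chi(\mathbb P^1,j_\ast\sEnd(\sF))=2$, and (a) follows from Lemma \ref{unique}.
\end{proof}

Say that a lisse $\Fl$-sheaf $\sF$ of rank $r$ is {\it in general position} if, for $0<r'<r$, there is no family of $r'$-dimensional subrepresentations $W_s$ of the semisimplifications of the $\sF|_{\eta_s}$ such that $(\det W_s)_{s\in S}$ is the local monodromy of a lisse sheaf of rank one on $U$.

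\begin{proposition}\label{generic}
Suppose $\ell$ is odd. Let $\sF$ be a lisse $\Fl$-sheaf on $U$ in general position with $h(\sF)>2g$. Assume that one of the following conditions holds.

(a) The local monodromy of $\sF$ is semisimple.

(b) $X=\mathbb P^1$ and $h(\sF)=2$.

\noindent Then infinitely many pairwise non-isomorphic irreducible lisse $\Fl$-sheaves have the same determinant and exactly the same local monodromy as $\sF$.
\end{proposition}

\begin{proof}
Any lisse sheaf whose local monodromy has the same semisimplification as that of $\sF$ is irreducible, since a proper nonzero subsheaf would give a forbidden family $(W_s)$. So $\sF$ is irreducible, and so are the sheaves $\sG$ of Theorem \ref{main}. This settles case (a).

In case (b), suppose that $\sG|_{\eta_s}\not\cong\sF|_{\eta_s}$ for some $s$. The sheaves $\sEnd(\sG)$ and $\sEnd(\sF)$ have the same Swan conductors. So (\ref{gos}) and Lemma \ref{degen} (iii) give
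$$\chi(X,j_\ast\sEnd(\sG))>\chi(X,j_\ast\sEnd(\sF))=0.$$
By Lemma \ref{unique}, $\sG$ is determined by its local monodromy. By Lemma \ref{degen} (iv), there are only finitely many such $\sG$, and we discard them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{covers}]
Let $S=\{s_1,\ldots,s_m\}$. Choose a prime $\ell_0$ with $\ell_0\equiv1\bmod 2e_1\cdots e_m$ and $\ell_0\equiv2\bmod p$. Since $p\geq5$, the group $\SL_2(\mathbb F_{\ell_0})$ has order prime to $p$. Choose $z_i\in\mathbb F_{\ell_0}^\ast$ of order $e_i$, and let $C_i$ be the set of elements of this group with eigenvalues $z_i^{\pm1}$.

Choose $g_1\in C_1$ and $g_2\in C_2$ without a common eigenvector. Then $g_1g_2$ is not scalar. Since each $C_i$ has more than two elements, we can successively choose $g_i\in C_i$ for $3\leq i\leq m-2$ so that $u=(g_1\cdots g_{m-2})^{-1}$ is not scalar. Take a vector $v$ which is not an eigenvector of $u$. In the basis $v,\ uv-z_{m-1}z_mv$, the upper left entry of $u$ is $z_{m-1}z_m$. So $u$ is the product of a lower triangular matrix $g_{m-1}\in C_{m-1}$ and an upper triangular matrix $g_m\in C_m$. Thus $g_1\cdots g_m=1$.

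By Grothendieck's description of the maximal prime-to-$p$ quotient of $\pi$ (\cite[XIII 2.12]{SGA1}), the $g_i$ define an absolutely irreducible tame representation $\rho_0:\pi\to\SL_2(\mathbb F_{\ell_0})$. By (\ref{gos}), we have $h(\rho_0)=2m-6>0$. The Teichm\"uller liftings of its local monodromy, together with $\delta=1$, form a deformation datum. Apply Lemma \ref{periodic} to $D^\delta$ at the prime $\ell_0$, pass to $\ell$ by Lemma \ref{companion}, and apply Theorem \ref{arith}. We get infinitely many non-isomorphic semisimple representations $\bar\rho:\pi\to\SL_2(\Fl)$ such that $\bar\rho(I_{s_i})$ is cyclic of order $e_i$ for all $i$. As $e_i$ is odd, the image of this group in $\mathrm{PGL}_2$ also has order $e_i$.

A character of $\pi$ is determined by its local monodromy, so only finitely many $\bar\rho$ are reducible. The tame quotient of $\pi$ is topologically finitely generated, so only finitely many $\bar\rho$ have an image of any given order. By Dickson's classification, the projective image of all but finitely many $\bar\rho$ is therefore dihedral, $\mathrm{PSL}_2(\mathbb F_Q)$ or $\mathrm{PGL}_2(\mathbb F_Q)$, with $Q$ a power of $\ell$. It has no quotient of order $2$, since such a quotient would define a connected unramified double cover of $\mathbb P^1$. So it is $\mathrm{PSL}_2(\mathbb F_Q)$, and infinitely many values of $Q$ occur.
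\end{proof}

\end{document}
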